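# Exact parameter ranges and radial stability of the charged anisotropic Tolman VII stars

Claude

*Autonomous unpublished manuscript*

## Abstract

Raghoonundun and Hobill extended the Tolman VII solution to seven solutions with electric charge and anisotropic pressure, but left open which parameter values describe physical stars. We determine these values exactly. A star of the family is physically acceptable if and only if it is regular and satisfies a few algebraic inequalities at its surface and one elementary inequality at its centre. All seven solutions contain acceptable stars, while the only acceptable star with zero surface density is Tolman VII itself. We then prove that every acceptable star with $p_r\ge p_\perp$ and $M/R\le 1/5$ is radially stable, for a whole class of responses of the anisotropy. Finally, acceptable stars exist at every compactness $M/R<1$. They include stable stars beyond the Buchdahl limit, and unstable stars for each $M/R\ge 2/3$.

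## 1 Introduction

### 1.1 Exact solutions

Few exact interior solutions pass the elementary tests of physical relevance [3], and Tolman VII [2] is one of them. The thesis [1] adds a charge $q\propto r^3$ and an anisotropy proportional to $r^2$. This gives a family of elementary solutions with four dimensionless parameters, whose isotropic members go back to Kyle and Martin [4]. From plots at sample parameter values, [1] retains three of its seven solutions and rejects four. It does not find the boundary of the acceptable region. Its stability test evaluates the Rayleigh quotient on one trial function. That bounds the lowest squared frequency from above, so it cannot prove stability.

Ripple and Agashe [5] later studied the isotropic members with a cosmological constant, and found that only some are acceptable. Ivanov [6] reduced the acceptability conditions for neutral anisotropic stars to a shorter list of inequalities that must hold throughout the interior. The stability of neutral isotropic Tolman VII has been computed numerically [7]. So has that of other highly charged spheres, which can become unstable before reaching a horizon [8, 9]. Santana and Andrade [10] and Deshpande and Pandya [11] showed, on other backgrounds, that stability depends on how the anisotropy responds to a displacement.

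We know of no published exact description of the acceptable stars of [1], nor of a stability proof for an open set of them.

### 1.2 This work

The new results are the following.

1. A necessary and sufficient test for acceptability on the whole family (Theorem 1). It reverses the rejection of four solutions in [1], and it excludes all charged or anisotropic stars with zero surface density (Corollary 2).
2. An analytic proof of radial stability for all acceptable stars with $p_r\ge p_\perp$ and $M/R\le1/5$ (Theorem 4). This sign of the anisotropy is the one selected in [1].
3. Acceptable stars of every compactness below one, stable for $M/R\le 6/13$ and unstable for $M/R\ge2/3$ (Theorem 5).

## 2 Preliminaries

*We recall the solutions and the conditions to be imposed on them.*

### 2.1 The solutions

We use geometrical units, take the radius of the star to be $R=1$, and put $x=r^2$. A subscript $1$ denotes a surface value. The solutions of [1] have

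$$ds^2=Y^2dt^2-Z^{-1}dr^2-r^2d\Omega^2,\qquad Z=1-bx+ax^2,$$
$$q^2=Kx^3,\qquad 8\pi(p_r-p_\perp)=\beta x .$$

With $\psi=4ZY_x/Y$ and $\tau=\int_x^1dx/\sqrt Z$, the Einstein–Maxwell equations reduce to

$$8\pi\rho=3b-sx,\qquad P:=8\pi p_r=\psi-b+(a+K)x,\qquad Y_{\tau\tau}+\tfrac14AY=0, \tag{1}$$

where $s=5a+K$ and $A=a+\beta-2K$. In the notation of [1], $3b=8\pi\rho_c$, $s=3\mu b$, $K=k^2$ and $A=4\Phi^2$. The seven solutions are the three signs of $A$ with $K=0$, the three signs with $K>0$, and the case $\beta=2K$.

Matching to a Reissner–Nordström exterior of mass $M$ and charge $Q$ requires $K=Q^2$, $Y_1^2=Z_1=1-2M+K$ and $P_1=0$. Put $\varepsilon=a-K$. Then a star is fixed by $(M,K,\varepsilon,\beta)$, and

$$b=2M+\varepsilon,\qquad s=6K+5\varepsilon,\qquad Z=1-2Mx+Kx^2-\varepsilon x(1-x).$$

We abbreviate

$$w=8\pi(\rho+p_r),\quad n=b-2ax,\quad G=\frac{\psi w}{4Z},\quad \sigma=-P_x,\quad \delta=3\psi-w,\quad z=\frac{x\psi}{Z}.$$

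Equations (1) give

$$w=\psi+2n,\quad \delta=2(P+\varepsilon x),\quad \psi_x=-(G+A),\quad w_x=-(\sigma+s),\quad \sigma=G+\beta-3K. \tag{2}$$

Thus $dp_r/d\rho=\sigma/s$ and $-8\pi(p_\perp)_x=\sigma+\beta$. At the surface,

$$\psi_1=2(M-K),\qquad w_1=3\psi_1-2\varepsilon,\qquad \sigma_1=\frac{\psi_1w_1}{4Z_1}+\beta-3K. \tag{3}$$

### 2.2 Constraints for physical relevance

We adopt the criteria of [1], omitting those that hold by construction. A star is *acceptable* if:

- (a) $Z>0$ and $Y>0$ for $0\le r\le1$;
- (b) $\rho\ge0$, and $p_r>0$ for $r<1$;
- (c) $\rho$, $p_r$ and $p_\perp$ have negative derivatives for $0<r<1$;
- (d) $\rho+p_r+2p_\perp\ge0$;
- (e) $dp_r/d\rho\le1$;
- (f) $dp_r/d\rho$ does not increase outwards.

## 3 Analysis of the solutions

*An identity for the gradient of the sound speed reduces conditions (b)–(f) to inequalities at the surface and at the centre.*

### 3.1 The speed of sound

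Let $H=-4Z\sigma_x$, so that (f) means $H\ge0$ when $s>0$. Differentiating $G$ by means of (2) gives

$$\begin{aligned}H&=G\delta+Aw+(A+4a)\psi\\&=(G+K)\delta+\varepsilon(w+5\psi)+\beta(w+\psi)\\&=(\sigma+4K)\delta+\varepsilon(w+5\psi)+4\beta n .\end{aligned}\tag{4}$$

Now differentiate the first line, using $w_x=\psi_x-4a$, $\delta_x=4a-2(G+A)$ and $G+A=\sigma+a+K$. The result is

$$H_x+\frac{\delta}{4Z}H=-2F(\sigma), \tag{5}$$

where

$$F(\sigma)=(\sigma+a+K)^2+4aA=(\sigma-\varepsilon)^2+4a(\sigma+\beta+\varepsilon). \tag{6}$$

The source term depends on position only through $\sigma$. This allows the sign of $H$ to be carried inwards from the surface.

### 3.2 Parameter ranges

Define

$$h=\frac{\psi_1}{\sqrt{Z_1}},\qquad \ell=\frac2{\sqrt a}\operatorname{artanh}\frac{\sqrt a}{1+\sqrt{Z_1}},\qquad \Theta=\frac2{\sqrt A}\tan\frac{\sqrt A\,\ell}2,\qquad \psi_0=\frac{h+A\Theta}{1-h\Theta/4}.$$

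The expressions for $\ell$ and $\Theta$ are continued analytically to $a\le0$ and $A\le0$.

**Theorem 1.** *A star of the family is acceptable if and only if the following conditions hold.*

*(I) Regularity:*
$$Z_1>0,\qquad a<(1+\sqrt{Z_1})^2,\qquad A\ell^2<\pi^2,\qquad h\Theta<4 .$$

*(II) At the surface: $(\varepsilon,\beta,\sigma_1)\ne(0,0,0)$, and*
$$s>0,\qquad w_1\ge2\max(\beta,0),\qquad \sigma_1\ge\max(-\beta,0),$$
$$\varepsilon(\sigma_1+4K+4\psi_1-\varepsilon)+2\beta(\psi_1-\varepsilon)\ge0 .$$

*(III) At the centre:*
$$\psi_0(\psi_0+2b)\le4(s+3K-\beta).$$

*In every acceptable star $\psi>0$, and the sound speed decreases strictly outwards.*

*Proof.* By (4), the last inequality of (II) is $H_1\ge0$. The inequalities of (II) are therefore the surface values of (b), (c), (d) and (f), and they are necessary. If $\varepsilon=\beta=\sigma_1=0$, then (3) gives $K=M^2$. The solution is then extremal dust, $Y\propto(1-Mx)^{-1/2}$ and $P\equiv0$, which violates (b). So all of (II) is necessary. From now on assume (II) and $Z_1>0$.

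*The sign of $\psi_1$.* Suppose $\psi_1\le0$. Then $G_1\le0$, so $\sigma_1\ge0$ gives $\beta\ge3K$, and hence $w_1\ge6K$. But then
$$3\psi_1=w_1+2\varepsilon\ge\tfrac15(2s+18K)>0,$$
a contradiction. So $\psi_1>0$ and $G_1\ge0$.

*Regularity.* We have
$$Z=(1-x)^2+(1+Z_1-a)x(1-x)+Z_1x^2 .$$
This is positive on $[0,1]$ exactly when $1+Z_1-a>-2\sqrt{Z_1}$, which is the second inequality of (I). In that case $\tau(0)=\ell$. With $\Phi=\sqrt A/2$,
$$Y=\sqrt{Z_1}\Big(\cos\Phi\tau-\frac h4\,\frac{\sin\Phi\tau}{\Phi}\Big).$$
Since $h>0$, this is positive for $0\le\tau\le\ell$ exactly when $A\ell^2<\pi^2$ and $h\Theta<4$. So (a) is equivalent to (I). The same formula gives $\psi(0)=\psi_0$, so (III) says that $\sigma(0)\le s$ and is necessary.

*The sign of $F(\sigma_1)$.* If $\varepsilon\ge0$, then $a>0$. The second form in (6) is then positive unless $\varepsilon=\sigma_1=\beta=0$, which is excluded.

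If $\varepsilon<0$, the second line of (4) and $H_1\ge0$ give $\beta>|\varepsilon|$. For $a\ge0$ the second form in (6) is again positive. For $a<0$ we have $K>5|a|$. The number $G_1+A=\sigma_1+a+K$ is then greater than $4|a|$ and at least $A$, so
$$F(\sigma_1)=(G_1+A)^2-4|a|A>0 .$$

*Propagation inwards.* Assume (I) as well. Because $a+K=(s+4K)/5>0$, the function $F$ is increasing for $\sigma\ge0$. Let $x_0$ be the infimum of those $x$ for which $F(\sigma)>0$ on $[x,1]$. By (5), $H\exp\int\delta/(4Z)\,dx$ is strictly decreasing on $[x_0,1]$. Since $H_1\ge0$, we get $H>0$ on $[x_0,1)$. Hence $\sigma(x_0)>\sigma_1$ and $F(\sigma(x_0))>0$, which forces $x_0=0$.

Thus $\sigma$ is strictly decreasing, which is (f). For $x<1$ we obtain $\sigma>0$ and $\sigma+\beta>0$, and these give (b) and (c). The quantity in (d) is then decreasing, with surface value $(w_1-2\beta)/8\pi\ge0$. Condition (e) need only be checked at the centre, where it is (III). Finally $\psi_x=-(\sigma+a+K)<0$, so $\psi\ge\psi_1>0$. ∎

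### 3.3 Consequences

**Corollary 2.**

1. *An acceptable star has $Q^2/R<M<R$. If it is isotropic, then $|Q|<M$.*
2. *An acceptable star with zero surface density is neutral and isotropic, so it is Tolman VII.*
3. *Each of the seven solutions of [1] contains acceptable stars.*

*Proof.* (1) From $\psi_1>0$ we have $K<M$, and $Z_1>0$ then gives $2M<1+M$. If $\beta=0$, the proof above shows $\varepsilon\ge0$. Now
$$Z_1\sigma_1=3(M^2-K)-\varepsilon(M-K),$$
so (II) gives $K<M^2$.

(2) If $w_1=0$, then (II) requires both $\beta\le0$ and $\sigma_1=\beta-3K\ge0$. Hence $\beta=K=0$.

(3) Put $(a,K,\beta)=M^2(\hat a,\hat K,\hat\beta)$ and let $M\to0$. Then (I) holds and $G=3M^2+O(M^3)$. Conditions (II) and (III) hold for small $M$ provided that
$$\max(0,-\hat\beta)<3+\hat\beta-3\hat K<5\hat a+\hat K,\qquad 2(\hat a-\hat K)+\hat\beta>0 .$$
The following values of $(\hat a,\hat K,\hat\beta)$ satisfy these inequalities.

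| | $A>0$ | $A=0$ | $A<0$ | $\beta=2K$ |
|---|---|---|---|---|
| neutral | $(1,0,1)$ | $(1,0,-1)$ | $(1,0,-\frac54)$ | |
| charged | $(2,1,1)$ | $(1,1,1)$ | $(1,1,\frac12)$ | $(1,1,2)$ |

∎

The four solutions with $A\le0$ are those rejected in [1]. The anisotropic models with $\mu=1$ in its stability table violate (d) at the surface. Theorem 5 will show that the bounds in part 1 are sharp.

## 4 Stability analysis

*We write the pulsation equation in the variables of Section 2 and bound its energy from below by explicit comparison functions.*

### 4.1 The pulsation equation

Label each shell by its equilibrium radius, and let a prime denote the derivative with respect to this label. Let $N$ be the lapse, $\mathcal M$ the mass function, and
$$\mathcal U=\dot r/N,\qquad \Gamma^2=1+\mathcal U^2-\frac{2\mathcal M}r+\frac{q^2}{r^2},\qquad \Pi=p_\perp-p_r .$$
The comoving Einstein–Maxwell equations without dissipation [12] are

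$$\dot q=0,\qquad \dot{\mathcal M}=-4\pi r^2p_r\dot r,\qquad \dot\rho=-(\rho+p_r)\,\partial_t\ln\frac{r'}\Gamma-2(\rho+p_\perp)\frac{\dot r}r,$$

$$(\rho+p_r)\frac{r'\dot{\mathcal U}}{N\Gamma^2}=-p_r'+\frac{qq'}{4\pi r^4}+\frac{2\Pi r'}r-(\rho+p_r)r'\gamma,\qquad \gamma=\frac{\mathcal M+4\pi r^3p_r-q^2/r}{r^2\Gamma^2}.$$

Displace the shells by $\xi=r\eta(x)e^{i\omega t}$, and write $\Delta$ for Lagrangian changes. We let the radial pressure follow the equation of state of the star. The response of the anisotropy is an additional assumption, and we allow

$$\Delta p_r=\frac\sigma s\,\Delta\rho,\qquad \Delta\Pi=\chi\,\xi\,\Pi', \tag{7}$$

with $\chi$ any continuous non-negative function. For $\chi=0$ each shell keeps its anisotropy, and for $\chi=1$ the anisotropy stays a fixed function of the areal radius. These two laws and their interpolations are studied in [11]. The rule $\delta\Pi=\xi\Pi'$ of [1], read as an Eulerian change, is $\chi=2$. For isotropic stars $\chi$ drops out.

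In equilibrium $\gamma=r\psi/2Z$. To first order,
$$\frac{\Delta\Gamma}\Gamma=\gamma\xi,\qquad \Delta\gamma=\frac{(P+Kx)\xi+4\pi r\Delta p_r}Z-\frac{2\gamma\xi}r-2\gamma^2\xi .$$
With $D=-8\pi\Delta p_r$, the energy equation becomes

$$D=B(2x\eta_x+\nu\eta),\qquad B=\frac{\sigma w}s,\qquad \nu=3-\frac z2-\frac{2\beta x}w. \tag{8}$$

The momentum equation becomes

$$\frac{\omega^2w\eta}{Y^2Z}=-2D_x-\frac{\psi+w}{2Z}D+4\beta x\eta_x-\Big[8(G-3K)+z(G-\beta)-4\chi\beta-\frac{w(P+Kx)}Z\Big]\eta .$$

Eliminating $\eta_x$ by (8), we obtain

$$\frac{\omega^2w\eta}{Y^2Z}=-2D_x-jD-V\eta,\qquad D(1)=0, \tag{9}$$

$$j=\frac{\psi+w}{2Z}-\frac{2\beta}B,\qquad V=(8+z)\sigma-\beta\Big(2+4\chi+3z+\frac{4\beta x}w\Big)+\frac{Kx\delta-wP}Z .$$

This is the charged anisotropic form of Chandrasekhar's equation [13], and it agrees with the system in [10].

Define $W>0$ by $2W_x/W=j+\nu/x$, so that $W\sim x^{3/2}$ at the centre. The weight $W$ is bounded at the surface: the term $-2\beta/B$ is non-positive if $\beta\ge0$, while $\beta<0$ implies $B_1>0$ by (II). Multiplying (9) by $W\eta$ and integrating gives

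$$\omega^2\int_0^1\frac{Ww\,\eta^2}{Y^2Z}\,dx=\mathcal Q[\eta]:=\int_0^1W\Big(\frac{D^2}{xB}-V\eta^2\Big)dx .$$

We call the star *stable* if $\mathcal Q[\eta]>0$ for every non-zero $\eta\in C^1[0,1]$. All modes then have $\omega^2>0$. If $B_1>0$ and $\mathcal Q$ takes a negative value, the variational principle gives a growing mode, and we call the star *unstable*.

### 4.2 A stability criterion

We use the classical Jacobi–Picone completion of squares. For $c\in C^1[0,1]$ with $c(0)=3$, put

$$\begin{aligned}
T&=Z\Big[-2c_x+\frac{c(3-c)}x\Big]-2cn,\\
U&=T-\frac Zw\big[6cK+s(8+z-2c)\big],\\
X&=2cn+\frac{Zs}w(2c+2+3z),\\
S&=2cK\delta+\frac{c\varepsilon}2(w+5\psi)+sP-\frac{sKx\delta}w,
\end{aligned}$$

and $E=\sigma U+\beta X+S$.

**Lemma 3.** *Let an acceptable star have $\chi\beta\ge0$. If $c(1)\ge0$ and $E>0$ on $(0,1)$, then the star is stable.*

*Proof.* Integrating $(2WcB\eta^2)_x$ and using (8) gives
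$$\mathcal Q=\int_0^1W\Big[\frac{(D-cB\eta)^2}{xB}+\mathcal R\eta^2\Big]dx+2WcB\eta^2\Big|_{x=1},$$
where
$$\mathcal R=-2(cB)_x+cB\Big[\frac{3-c}x-\frac{2\psi+w}{2Z}\Big]+2\beta c\Big(1-\frac\sigma s\Big)-V .$$
Insert $\sigma_x=-H/4Z$ from the last line of (4), together with $w_x=-(\sigma+s)$ and $\sigma-\beta=G-3K$. This yields
$$\mathcal R=\frac w{Zs}E+4\chi\beta+\frac{4\beta^2x}w>0 .\qquad ∎$$

### 4.3 Stars with $M/R\le1/5$

**Theorem 4.** *An acceptable star with $M/R\le1/5$ is stable for every response $\chi\ge0$ if and only if $\beta\ge0$.*

If $\beta<0$, the term $4\beta\int\chi W\eta^2dx$ makes $\mathcal Q$ negative for large $\chi$. The rest of this subsection proves the converse, so let $\beta\ge0$.

Put $u=1-x$ and
$$\tilde\psi=\psi-P=2(M-Kx)+\varepsilon u .$$
Causality gives $P\le su$. Since $z_1\le2M/(1-2M)\le2/3$, we have $G_1\le w_1/6$. Condition (II) then gives

$$3K\le G_1+\beta\le\tfrac23w_1,\qquad\text{hence}\qquad K\le w/4,\qquad 5K+\varepsilon\le3M. \tag{10}$$

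Let $g=G-3K=\sigma-\beta$, and write $g_\pm=\max(\pm g,0)$ and $\lambda=g_+/G\in[0,1]$. If $\lambda>0$, then $3K=(1-\lambda)G$. With $L=\frac12\psi(8+z-c)$ we have

$$E=g_+U+\min(\sigma,\beta)(U+X)+g_-X+S, \tag{11}$$

$$g_+U=\lambda GT-3K\lambda L-\tfrac54\varepsilon\lambda\psi(8+z-2c), \tag{12}$$

$$U+X=T+2cn+\frac Zw\big[5\varepsilon(4c-6+2z)+6K(3c-6+2z)\big]. \tag{13}$$

#### The case $2\varepsilon\le M-K$

Choose $c=3-2x=1+2u$, so that $T=2Z(2+c)-2cn$. Here $\varepsilon\le1/10$, and by (10)
$$9a=4(2\varepsilon+K)+(5K+\varepsilon)\le7M .$$
Also $|\varepsilon|<6K/5$ if $\varepsilon<0$. Therefore

$$\psi\le2M+6au\le\tfrac25+u,\qquad Z\ge\tfrac35+\tfrac3{10}u,\qquad n\le\tfrac25+\tfrac1{10}u\le\tfrac23Z .$$

These bounds imply $z\le1$ and

$$T\ge Z(4+\tfrac23c)\ge\tfrac{14}5+\tfrac{11}5u+\tfrac25u^2,\qquad L\le(\tfrac25+u)(4-u). \tag{14}$$

In particular $T\ge14Z/3$ and $T-L\ge(6-7u+7u^2)/5>0$.

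*Suppose $\varepsilon\ge0$.* Then $n=2(M-K)-\varepsilon+2au\ge0$, so $X\ge0$ and $w\ge\psi$. Moreover $w\ge w_1\ge10\varepsilon$. By (10) and (13),
$$U+X\ge Z(6-1-\tfrac92)>0 .$$
Since $s/w\le2\le2c$ and $\delta\ge0$, we have $S\ge3\varepsilon\psi$. Using (12), $T\ge L$ and $GT>\psi w\ge10\varepsilon\psi$,
$$g_+U+S\ge\lambda^2GT-\tfrac{35}4\varepsilon\lambda\psi+3\varepsilon\psi\ge\varepsilon\psi\big(10\lambda^2-\tfrac{35}4\lambda+3\big)\ge0 .$$
The middle inequality is strict if $\lambda>0$. If $\lambda=0$, then $\min(\sigma,\beta)=\sigma>0$. In both cases (11) gives $E>0$.

*Suppose $\varepsilon<0$.* Now $Z\ge(3+2u)/5$ and $n\le2/5$, so $T\ge(14+16u+8u^2)/5$. Also $s\le\frac65(5K+\varepsilon)<3/4$, so $P\le3u/4$. With (14),
$$T-L-cP\ge\tfrac65-\tfrac{23}{20}u+\tfrac{11}{10}u^2>0 .$$
By (4), $H\ge0$, $\delta\le2P$ and $K\le w/4$,
$$S+2c\beta n=\tfrac c2(H-\sigma\delta)+sP-\frac{sKx\delta}w\ge-c\sigma P .$$
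Hence $E\ge\sigma(T-cP)+ZJ/w$, where
$$J=-6cK\sigma-s\sigma(8+z-2c)+s\beta(2c+2+3z).$$

If $g\ge0$, then $s<6K\le2G$, so $ZJ/w\ge-\sigma L$ and $E>0$.

If $g<0$, substitute $\beta=\sigma+|g|$ and $6K=2G+2|g|$. Since $\sigma\le s$, we get $J\ge-2cG\sigma+s\sigma(4c-6)$. For $c\ge3/2$ this again gives $ZJ/w\ge-\sigma L$. For $c<3/2$ we have $u<1/4$ and $s/w\le3/2$, so
$$\frac E\sigma\ge T-3Z-c\Big(P+\frac\psi2\Big)\ge\frac5{14}T-\frac32\Big(\frac3{16}+\frac{13}{40}\Big)>0 .$$

#### The case $2\varepsilon>M-K$

Choose $c=3-\frac{15}8(1-Z)$, and put $m=(1-Z)/x=b-ax$. Then $m\ge\tilde\psi>0$ and $m-n=ax\ge0$. By (10), $\varepsilon\le3/5$, and so $s\le3b\le3$ and $xP\le3/4$. It follows that

$$Z\ge\tfrac7{12},\qquad c\ge\tfrac{71}{32},\qquad cZ>\tfrac{19}{15},\qquad \tilde z:=\frac{x\tilde\psi}Z\le\tfrac57,\qquad z\le2. \tag{15}$$

Consequently $T=\frac{15}8Zcm-\frac94n\ge0$.

We next claim that

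$$X\ge0,\qquad U+X\ge4\tilde\psi. \tag{16}$$

By (13), $U+X\ge\frac{15}8Z(2n+cm)+2sx\psi/w$, and we have $sx\ge5(m-n)$.

- If $n\ge0$, then $X\ge0$ is clear, and $w\le3\psi$ gives $U+X\ge2n+2m+\frac{10}3(m-n)\ge4m$.
- If $n<0$, then $w<\psi$. So $X\ge-6|n|+15(m+|n|)>0$ and $U+X\ge-\frac{15}4|n|+10(m+|n|)\ge4m$.

This proves (16).

*Suppose $\lambda=0$.* Since $K\le w/4$ and $0\le\delta\le3\psi$,
$$\frac{sKx\delta}w\le\tfrac32K\delta+\tfrac{15}4\varepsilon\psi .$$
Thus $S>0$, and $E>0$ by (11) and (16).

*Suppose $\lambda>0$.* Then $Kx/w<z/12\le1/6$, so
$$\frac{sKx\delta}w=\frac{6K^2x\delta}w+\frac{10\varepsilon Kx(P+\varepsilon x)}w\le K\delta+\tfrac53\varepsilon P+\frac{6\varepsilon K}w .$$
Next, $(1-\lambda)\psi=12KZ/w$ and $\psi(z-\tilde z)=zP$. With (15),
$$\begin{aligned}\tfrac52c\varepsilon\psi-\tfrac54\varepsilon\lambda\psi(8+z-2c)&=\frac{30cZ\varepsilon K}w+5\varepsilon\lambda\psi\Big(c-2-\frac z4\Big)\\&\ge\frac{38\varepsilon K}w-\tfrac52\varepsilon P,\end{aligned}$$
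and
$$3KL=\tfrac32K\big[\tilde\psi(8+\tilde z-c)+P(8-c+z+\tilde z)\big]\le\tfrac{39}4K\tilde\psi+\tfrac{51}4KP .$$
Insert these three estimates into (11) and (12), and use $\delta\ge2P$. The coefficient of $\varepsilon P$ is at least $5-\frac52-\frac53>0$, and that of $KP$ is at least $4c+4-\frac{51}4>0$. Hence

$$E\ge4\beta\tilde\psi+\frac{c\varepsilon w}2+K\Big(\frac{32\varepsilon}w-\frac{39}4\tilde\psi\Big).$$

If the bracket is non-negative, then $E>0$. Otherwise we use $3K\le G_1+\beta$ from (10) to get

$$E\ge\frac{c\varepsilon w}2+\frac{32\varepsilon G_1}{3w}-\frac{13}4G_1\tilde\psi .$$

This is positive if $G_1=0$. If $G_1>0$, the arithmetic–geometric mean inequality gives
$$E\ge\sqrt{G_1}\,\Big(8\varepsilon\sqrt{c/3}-\tfrac{13}4\sqrt{G_1}\,\tilde\psi\Big).$$
In the present case $w_1\le5(M-K)$ and $Z_1\ge3/5$, so $G_1\le\frac{25}6(M-K)^2$. Also
$$(M-K)\tilde\psi\le(M-K)(2M+\varepsilon)\le5M\varepsilon\le\varepsilon .$$
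Therefore $\frac{13}4\sqrt{G_1}\,\tilde\psi<6.7\,\varepsilon$, whereas $8\sqrt{c/3}>6.8$. So $E>0$.

In every case Lemma 3 applies, and Theorem 4 is proved. ∎

All seven examples of Corollary 2, including the two with $\beta<0$, are also stable for any fixed $\chi$ once $M$ is small enough. Indeed, with $c=3-2x$ the proof of Lemma 3 gives $Zs\mathcal R/w=2(2+c)\sigma+O(M^3)$, and $\sigma/M^2$ tends to a positive constant.

### 4.4 Highly compact stars

We now take $\varepsilon=\beta=0$. These stars are charged perfect fluids, so no assumption about $\chi$ is involved.

**Theorem 5.** *Fix $0<M/R<1$ and let $\varepsilon=\beta=0$. For all $Q<M$ sufficiently close to $M$, the star is acceptable. It is then stable if $M/R\le6/13$, and unstable if $M/R\ge2/3$.*

*Proof.* Put $d=M^2-K$, $y=1-Mx$ and $v=Mx/y$. At $d=0$ the solution is extremal dust of Bonnor type [14], with
$$Z=y^2,\quad Y\propto y^{-1/2},\quad \psi=n=2My,\quad w=6My,\quad z=2v,\quad P=\sigma=0 .$$
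The solution depends smoothly on $d$, so (I) and (III) hold for small $d>0$. Condition (II) holds because $\sigma_1=3d/Z_1>0$ and $H_1=0$. By Theorem 1 the star is acceptable.

*Stability.* Choose $c=3-\frac72v$, which is non-negative on $[0,1]$ when $M\le6/13$. Here
$$E=\sigma U+KP\Big(4c+6-\frac{12Kx}w\Big).$$
As $d\to0$, uniformly in $x$,
$$U\to My\big(\tfrac12+\tfrac{13}4v\big)>0,\qquad \frac{12Kx}w\to2v\le\tfrac{12}7 .$$
So $E>0$ for small $d$, and Lemma 3 applies.

*Instability.* For $\beta=0$ we have $W=x^{3/2}Y/\sqrt Z$. The trial function $\eta=Y$ gives $D=3BY$, and
$$\mathcal Q[Y]=\int_0^1\frac{\sqrt x\,Y^3}{\sqrt Z}\,(9B-xV)\,dx .$$
By (4), $2ZP_{xx}=(\sigma+4K)P$. Thus $P/d$ converges to a solution of $y^2f_{xx}=2M^2f$ with $f(1)=0$ and $f_x(1)<0$. This is a positive multiple of $y^2-y_1^3/y$. Up to a positive constant,
$$\frac{9B-xV}d\to y^2\Big[18-10v-6v^2+(9-14v)\frac{y_1^3}{y^3}\Big].$$
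Changing variable to $v$, with $y=1/(1+v)$, we find that $\mathcal Q[Y]/d$ tends to a positive multiple of

$$I(v_1)=\int_0^{v_1}\frac{\sqrt v\,(18-10v-6v^2)}{(1+v)^2}\,dv-\frac{2v_1^{3/2}}{1+v_1}\Big[2-\frac3{1+v_1}-\frac2{(1+v_1)^2}\Big].$$

For $v_1\ge2$ the integral decreases and the subtracted term increases. The integrand has the primitive
$$-4v^{3/2}+4\sqrt v+18\arctan\sqrt v-\frac{22\sqrt v}{1+v},$$
so
$$I(2)=18\arctan\sqrt2-\tfrac{334}{27}\sqrt2<17.2-17.4<0 .$$
Hence $I(v_1)<0$ whenever $v_1=M/(1-M)\ge2$, that is, whenever $M\ge2/3$. ∎

Since $6/13>4/9$, the family contains acceptable and stable stars beyond the Buchdahl limit for neutral fluids. The unstable stars satisfy all of (a)–(f), so these criteria do not imply stability, even for a perfect fluid.

## 5 Conclusion

Theorem 1 settles the problem of parameter ranges left open in [1]. Acceptability is decided by finitely many elementary inequalities, and no interior profile needs to be inspected. The acceptable set meets all seven solutions and reaches every compactness below one. Apart from Tolman VII, it contains only self-bound stars.

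Theorem 4 replaces the trial-function evidence of [1] by a proof. Its range includes a $1.4\,M_\odot$ star of any radius above $10.4$ km. Theorem 5 shows that some restriction on the compactness is unavoidable.

We do not claim that the constants $1/5$, $6/13$ and $2/3$ are optimal, and the exact boundary of the stable region remains open. The stability results concern linear radial perturbations under the law (7). Non-radial and non-linear stability have not been considered.
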